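\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\title{Subtree roots: a smaller region, the limiting shape,\\ and the failure of the annulus conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_n=(n-1)^{1/(n-1)}$. Brown and Mol proved that the roots of the subtree polynomial of a tree satisfy $|z|\le 1+\sqrt[3]{3}$. Jin, Ma and Wang improved this to $|z|\le 1+r_n$ for trees of order $n$. We confine the roots to the smaller region $\{|z+\frac12|\le\frac12+r_n\}\cup\{|z|<\sqrt2\}$. This proves, in the left half-plane, the outer bound of the Brown--Mol annulus conjecture $\frac12\le|z+\frac12|\le\frac12+r_n$. In the whole plane, we show that both bounds of the conjecture fail for every sufficiently large $n$. We also determine the smallest compact set with connected complement that the roots approach as $n\to\infty$, with a rate of optimal order in terms of its Green function.
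\end{abstract}

\section{Introduction}

The \emph{subtree polynomial} of a tree $T$ is $\Phi_T(z)=\sum_{k\ge1}s_k(T)z^k$, where $s_k(T)$ is the number of subtrees of $T$ with $k$ vertices. Its roots are the \emph{subtree roots} of $T$. Let $Z_n$ be the set of subtree roots of all trees of order $n$, and put $r_n=(n-1)^{1/(n-1)}$ for $n\ge2$. Then $1\le r_n\le\sqrt[3]{3}$ and $r_n\to1$.

\subsection*{Previous results}

Brown and Mol \cite{BM} proved that every subtree root satisfies $|z|\le1+\sqrt[3]{3}$, and that real subtree roots are dense in $[-2,-1]$. They conjectured that $|z|\le 1+r_n$ for $z\in Z_n$. Jin, Ma and Wang \cite{JMW} recently proved this, with equality only for the root $-1-r_n$ of a star of even order. They also proved that $|z|>r_n-1$ for nonzero $z\in Z_n$. To our knowledge these are the best bounds known.

Brown and Mol also made the stronger \emph{annulus conjecture}:
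\begin{equation}\label{conj}
\tfrac12\le\left|z+\tfrac12\right|\le\tfrac12+r_n\qquad\text{for all }z\in Z_n .
\end{equation}
They verified it by computer for $n\le18$ \cite[Section 4]{BM}. It is restated as open in \cite[Section 5]{JMW}. Brown and Mol further asked what the closure of the set of all subtree roots is, and whether it contains the annulus $\frac12\le|z+\frac12|\le\frac32$.

\subsection*{New results}

\begin{theorem}\label{thm:region}
Let $T$ be a tree of order $n\ge19$ and let $\Phi_T(z)=0$. Then
\[
\left|z+\tfrac12\right|<\tfrac12+r_n\qquad\text{or}\qquad |z|<\sqrt2,
\]
unless $n$ is even, $T=K_{1,n-1}$ and $z=-1-r_n$.
\end{theorem}

The orders $n\le18$ are those already covered by Brown and Mol's verification of \eqref{conj}, which gives the following corollary. Nothing else in this paper depends on their computation.

\begin{corollary}\label{cor}
For every $n\ge2$,
\[
Z_n\subseteq\left\{\left|z+\tfrac12\right|\le\tfrac12+r_n\right\}\cup\left\{|z|<\sqrt2\right\}.
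\]
In particular, the outer bound in \eqref{conj} holds whenever $\re z\le0$, and every subtree root of every tree satisfies $|z+\frac12|\le\frac12+\sqrt[3]{3}$.
\end{corollary}

For the last two assertions, note that $|z|<\sqrt2$ and $\re z\le0$ imply $|z+\frac12|<\frac32$, and that $\sqrt2<\sqrt[3]{3}$. The region in Corollary~\ref{cor} lies inside the disk $|z|\le 1+r_n$ of \cite{JMW}, and meets its boundary only at $-1-r_n$.

Next we find the best possible region as $n\to\infty$. For a rooted tree $R$, let $G_R(z)=1+\sum_X z^{|X|}$, where $X$ runs over the subtrees containing the root. Put
\[
U=\{z\in\C:\ |G_R(z)|<1\text{ for some rooted tree }R\}.
\]
This is a nonempty open set, and we will see that it is bounded. Let $\Omega$ be the unbounded component of $\C\setminus\overline U$, and let $K=\C\setminus\Omega$. Thus $K$ is $\overline U$ with any holes filled in, and $\partial K\subseteq\overline U$. Let $g$ be the Green function of $\Omega$ with pole at infinity, extended by $0$ on $K$.

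\begin{theorem}\label{thm:limit}
\leavevmode
\begin{enumerate}
\item[(a)] Every open set that meets $\overline U$ meets $Z_n$ for all sufficiently large $n$.
\item[(b)] For $n\ge6$,
\[
\max_{z\in Z_n}g(z)<\frac{2\log(n-1)}{n-2}.
\]
For even $n$ this maximum is at least $\dfrac{\log(n-1)}{2(n-1)}$.
\item[(c)] Every neighbourhood of $K$ contains $Z_n$ for all sufficiently large $n$, and $K$ is the smallest compact set with connected complement that has this property.
\end{enumerate}
\end{theorem}

So the set of accumulation points of subtree roots lies between $\overline U$ and $K$, and its outer boundary is exactly $\partial K$. We do not know whether $\overline U=K$.

\begin{theorem}\label{thm:false}
\leavevmode
\begin{enumerate}
\item[(a)] $\overline U$ contains the disks $|z+1|\le1$ and $|z|\le1$. Hence subtree roots are dense in both disks, and the inner bound in \eqref{conj} fails for all sufficiently large $n$.
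\item[(b)] $U$ contains a point with real part greater than $1$. Hence the outer bound in \eqref{conj} fails for all sufficiently large $n$.
\item[(c)] $i\sqrt2\notin K$. Hence the closure of the set of all subtree roots does not contain the annulus $\frac12\le|z+\frac12|\le\frac32$.
\end{enumerate}
\end{theorem}

By part (b), the second alternative in Theorem~\ref{thm:region} cannot be deleted. We do not claim that the constant $\sqrt2$ is optimal.

\section{A criterion for excluding roots}

The \emph{branches} $R_1,\dots,R_d$ of a rooted tree $R$ are the components left after deleting the root, each rooted at the neighbour of the old root. We allow $d=0$. A \emph{rooted path} always means a path rooted at an end. The standard recursions (see \cite{BM}) are
\begin{equation}\label{rec}
G_R=1+z\prod_iG_{R_i},\qquad \Phi_R=z\prod_iG_{R_i}+\sum_i\Phi_{R_i}.
\end{equation}
The polynomial $G_R$ has degree $|R|$, the order of $R$.

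Given $z\in\C$, write $\rho=|z|$, $s=\rho^2$ and $x=\re z$, and define
\[
H_R=|G_R(z)|,\qquad \Pi_R=\prod_iH_{R_i},\qquad S_R=\Pi_R+\sum_iS_{R_i}.
\]
By \eqref{rec},
\begin{equation}\label{step}
H_R\ge\rho\,\Pi_R-1 .
\end{equation}
If $\rho\ge2$, this gives $H_R\ge1$ for all $R$ by induction. Hence $U\subseteq K\subseteq\{|z|\le2\}$. Induction also gives $|\Phi_R(z)|\le\rho S_R$. So, for any rooting of a tree $T$,
\begin{equation}\label{root}
\Phi_T(z)=0,\ z\ne0\quad\Longrightarrow\quad \Pi_T\le\sum_iS_{T_i}.
\end{equation}
We apply this with $T$ rooted at a \emph{centroid}, so that every branch has order at most $|T|/2$.

\begin{lemma}\label{lem:growth}
Suppose that $\rho>1$, $\lambda\ge1$, and $H_R\ge\lambda^{|R|}$ for every rooted tree $R$. If $z\in Z_{N+1}$ with $N\ge2$, then
\[
\rho-1\le E_N(\lambda):=2\lambda^{-(N-1)/2}+(N-2)\lambda^{-N}.
\]
\end{lemma}

\begin{proof}
We claim that $(\rho-1)S_R\le H_R-1+|R|$ for every $R$. Since each $H_{R_i}\ge1$, we have $\sum_i(H_{R_i}-1)\le\Pi_R-1$. By induction and \eqref{step},
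\[
(\rho-1)S_R\le(\rho-1)\Pi_R+(\Pi_R-1)+(|R|-1)\le H_R-1+|R|.
\]
This computation also covers $|R|=1$, and proves the claim.

Let $\Phi_T(z)=0$, where $T$ has order $N+1$ and is rooted at a centroid. The branch orders $k_i$ sum to $N$ and are at most $m=(N+1)/2$. By \eqref{root} and the claim,
\[
\rho-1\le\frac{N+\sum_i(H_{T_i}-1)}{\prod_iH_{T_i}}\le\frac{N+\sum_i(\lambda^{k_i}-1)}{\lambda^N},
\]
because the middle expression is nonincreasing in each variable $H_{T_i}\ge1$. By convexity, $\lambda^{k_i}-1\le(k_i/m)(\lambda^m-1)$. Hence $\sum_i(\lambda^{k_i}-1)\le2(\lambda^m-1)$, and the lemma follows.
\end{proof}

For the rooted path of order $k$, the value of $H_R$ is $p_k:=|1+z+\dots+z^k|$. Expanding $1+z$, $(z+\frac12)^2+\frac34$ and $(1+z)(1+z^2)$ gives
\begin{equation}\label{paths}
\begin{gathered}
p_1^2=s+2x+1,\qquad p_2^2=\left(s+x-\tfrac12\right)^2+3\left(x+\tfrac12\right)^2,\\
p_3^2=p_1^2\left((s-1)^2+4x^2\right).
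\end{gathered}
\end{equation}
For longer paths we use $p_k\ge(\rho^{k+1}-1)/|z-1|$.

\section{Proof of Theorem \ref{thm:region}}

Put $N=n-1\ge18$, $r=r_n$ and $q=r^2+r$. Then $r^N=N$ and $1<r\le18^{1/18}<1.175$, so $2<q<2.56$. If $N\le31$, then $r>32^{1/32}>1.114$, so
\begin{equation}\label{q}
q>2.35\qquad(18\le N\le31).
\end{equation}
Let $z$ be a root of $\Phi_T$ with $|z+\frac12|\ge\frac12+r$ and $|z|\ge\sqrt2$. These two conditions say that
\begin{equation}\label{out}
s+x\ge q,\qquad s\ge2.
\end{equation}
We consider three cases. The first yields the exceptional star, and the other two contradict Lemma~\ref{lem:growth}.

\subsection*{Case 1: $|1+z|\le\sqrt2$}

The estimate \eqref{sum} below has the same form as the one proved in \cite{JMW} for $|z|\ge1+r$. We reach smaller values of $|z|$ by keeping track of $a:=|1+z|$ and by rooting at a centroid.

We have $a\ge|z+\frac12|-\frac12\ge r$ and $s+a^2=2(s+x)+1\ge2q+1$. The function $\phi(t)=t^2+r^2(1+1/t)^2$ is convex for $t>0$. It satisfies $\phi(r)=2q+1$ and
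\[
\phi(\sqrt2)-(2q+1)=(r-1)^2-\left(\tfrac32-\sqrt2\right)r^2<0.031-0.085<0.
\]
Since $r\le a\le\sqrt2$, we get $\phi(a)\le2q+1\le s+a^2$. That is,
\begin{equation}\label{rho}
\rho\ge r+r/a.
\end{equation}
We also have
\begin{equation}\label{k}
a\,r^{k-1}<k\qquad(2\le k\le n/2).
\end{equation}
Indeed, by convexity in $k$ it suffices to check the endpoints, where $\sqrt2\,r<2$ and $\sqrt2\,r^{(N-1)/2}<\sqrt{2N}<(N+1)/2$.

We claim that every rooted tree $R$ of order $k\le n/2$ satisfies
\begin{equation}\label{ind}
H_R\ge a\,r^{k-1},\qquad S_R\le k\,r^{-k}H_R,
\end{equation}
and that the second inequality is strict unless $k=1$ and $a=r$. For $k=1$ this holds because $H_R=a$ and $S_R=1$.

Let $k\ge2$, and suppose that the branches of $R$, of orders $k_i$, satisfy \eqref{ind}. As $a\ge r$, we have $\Pi_R\ge a\,r^{k-2}$ and $H_{R_i}\le r^{-(k-1-k_i)}\Pi_R$. Hence
\begin{equation}\label{sum}
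\sum_iS_{R_i}\le\sum_ik_i\,r^{-k_i}H_{R_i}\le(k-1)\,r^{1-k}\,\Pi_R .
\end{equation}
Put $w=r^{1-k}<1$. By \eqref{step} and \eqref{rho},
\[
\frac{H_R}{\Pi_R}\ge\rho-\frac1{\Pi_R}\ge r+\frac ra(1-w).
\]
In particular $H_R\ge r\Pi_R\ge a\,r^{k-1}$. Also $kw>a$ by \eqref{k}, so
\[
k\,r^{-k}\frac{H_R}{\Pi_R}\ge kw+\frac{kw}{a}(1-w)>1+(k-1)w\ge\frac{S_R}{\Pi_R},
\]
where the last step is \eqref{sum}. This proves the claim.

Now root $T$ at a centroid. Its branches satisfy \eqref{ind}, so the computation \eqref{sum} gives $\sum_iS_{T_i}\le Nr^{-N}\Pi_T=\Pi_T$. By \eqref{root}, equality holds. Therefore every branch is a single vertex and $a=r$. The relations $|z+1|=r$ and $|z+\frac12|\ge r+\frac12$ force $z=-1-r$. Finally, $\Phi_{K_{1,N}}(z)=z((1+z)^N+N)$ vanishes at $-1-r$ exactly when $N$ is odd. This is the exception in the theorem.

\subsection*{Case 2: $|1+z|\ge\sqrt2$ and $x\le0$}

Put $y=-x\ge0$ and $\lambda=q/2\in(1,1.28)$. We show that $H_R\ge\lambda^{|R|}$ for all $R$.

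By \eqref{out}, $s\ge2\lambda+y$. So \eqref{paths} gives
\[
p_1^2\ge\max\{2,\,2\lambda+1-y\},\qquad
p_2^2\ge\tfrac94\lambda^2+3\left(\tfrac12-y\right)^2,\qquad
p_3\ge(2\lambda-1)p_1 .
\]
Since $y\le s-2$, we have $|z-1|^2=s+1+2y\le3(s-1)\le\frac34s^2$. Thus
\[
p_4\ge\frac{2(\rho^5-1)}{\sqrt3\,s}=\frac{2s}{\sqrt3}\left(\rho-s^{-2}\right)\ge\frac{4\lambda}{\sqrt3}\left(\sqrt2-\tfrac14\right)>\tfrac52\lambda .
\]
These bounds imply $p_k\ge\lambda^k$ for $k\le4$. For $k=3$ this uses $\sqrt2(2\lambda-1)\ge\lambda^3$, which holds at $\lambda=1$ and $\lambda=1.28$, and hence in between by convexity.

Define $L$ and $y_0$ by the following table. Its last two columns give lower bounds for $\psi(\lambda)=L\cdot(\sqrt{2\lambda+y_0}-\lambda)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
\text{range of }y&L&y_0&\psi(1)&\psi(1.28)\\\hline
0\le y<\frac15&\frac52\lambda&0&1.03&1.02\\
\frac15\le y<\frac23&\frac94\lambda&\frac15&1.08&1.09\\
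y\ge\frac23&2&\frac23&1.26&1.03
\end{array}
\]
In each row the bounds above give
\[
\min\{p_1^2,\,p_2^2,\,p_3^2,\,p_4\}\ge L .
\]
For $p_2$ in the first row, use $\frac94\lambda^2+\frac14-\frac52\lambda=\frac14(\lambda-1)(9\lambda-1)\ge0$. The function $\psi$ is a product of two positive concave functions on $[1,1.28]$. It is therefore log-concave, and its minimum is at an endpoint. Since $\rho\ge\sqrt{2\lambda+y_0}$, we conclude that $L(\rho-\lambda)\ge1$.

We now prove by induction that $H_R\ge\lambda^{|R|}$ for all $R$, and that $H_R\ge L$ unless $R$ is a rooted path of order at most $3$. We have checked this for rooted paths of order at most $4$. Any other $R$ has either at least two branches, each with $H_{R_i}\ge\sqrt L$, or a single branch with $H_{R_1}\ge L$. So $\Pi_R\ge L$, and \eqref{step} gives
\[
H_R\ge(\rho-1/L)\,\Pi_R\ge\lambda\,\Pi_R\ge\max\{L,\lambda^{|R|}\}.
\]
This completes the induction.

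Since $\lambda=(r^2+r)/2\ge r^{3/2}$, Lemma~\ref{lem:growth} gives
\[
\rho-1\le E_N(r^{3/2})\le2r^{3/4}N^{-3/4}+N^{-1/2}<2.26\,N^{-3/4}+N^{-1/2}.
\]
For $N\ge32$ the right side is less than $0.35$, contradicting $\rho\ge\sqrt2$. For $18\le N\le31$ it is less than $0.5$, while $\rho\ge\sqrt q>1.5$ by \eqref{q}. This is again a contradiction.

\subsection*{Case 3: $x\ge0$}

We use two sets of constants:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|ccc}
&&q_0&\lambda&c\\\hline
\text{(A)}&N\ge32&2&7/6&1/14\\
\text{(B)}&18\le N\le31&2.35&1.29&1/3
\end{array}
\]
By \eqref{q} and \eqref{out}, $s+x\ge q_0$. It suffices to prove that
\begin{equation}\label{goal}
H_R\ge\lambda^{|R|}\quad\text{for all rooted trees }R.
\end{equation}
Indeed, $E_N(\lambda)$ decreases with $N$ in both ranges, because $(N-1)/(N-2)<\lambda$. Both $E_{32}(7/6)$ and $E_{18}(1.29)$ are less than $0.41<\sqrt2-1$. So \eqref{goal} contradicts Lemma~\ref{lem:growth}.

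\medskip\noindent\emph{Step 1: rooted paths.}
Put $t=s/2\ge1$. Since $x\ge q_0-s$ and $7-2q_0>2$,
\[
|z-1|^2=s+1-2x\le(7-2q_0)+6(t-1)\le(7-2q_0)\,t^3 .
\]
Also $\rho^{k+1}-1\ge t^{(k+1)/2}(2^{(k+1)/2}-1)$. Hence for $k\ge4$,
\[
p_k\ge\frac{2^{(k+1)/2}-1}{\sqrt{7-2q_0}}\ge2^{(k-4)/2}\,\frac{4\sqrt2-1}{\sqrt{7-2q_0}} .
\]
The last fraction exceeds $2.68$ in (A) and exceeds $3$ in (B).

In both (A) and (B), \eqref{paths} gives $p_1,p_2,p_3\ge\sqrt3$. In (B) we have the better bounds
\[
p_1>1.83,\qquad p_2>2.04,\qquad p_3>2.28.
\]
The first two follow from $p_1^2\ge3.35+x$ and $p_2^2\ge1.85^2+0.75$. The third is clear if $x\ge1$, as then $p_3\ge2p_1$. If $x<1$, put $u=x-0.27$. Then
\[
(s-1)^2+4x^2\ge(1.35-x)^2+4x^2=1.458+5u^2,
\]
and so
\[
p_3^2\ge1.458\,(3.62+u)+16.75\,u^2\ge1.458\cdot3.62-\frac{1.458^2}{67}>5.24>2.28^2 .
\]
These estimates prove \eqref{goal} for all rooted paths, and show that $p_k\ge\sqrt3$ for all $k$. By induction using \eqref{step}, it follows that
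\begin{equation}\label{three}
\Pi_R\ge3\ \text{ and }\ H_R\ge3\sqrt2-1>3\qquad\text{if $R$ is not a rooted path.}
\end{equation}

\medskip\noindent\emph{Step 2: a comparison sequence.}
Put
\[
f(v)=\sqrt2\,v-1,\qquad M=\frac1{\sqrt2-\lambda},\qquad b_k=1+\sqrt2+c\,2^{k/2}.
\]
Then $f$ is increasing, $f(b_k)=b_{k+1}$, and $f(v)\ge\lambda v$ for $v\ge M$. We have $4.03<M<4.04$ in (A) and $8.05<M<8.06$ in (B).

We check that $b_k\ge\lambda^k$ for all $k\ge0$. The sequence $(\lambda^k-1-\sqrt2)\,2^{-k/2}$ increases from index $k$ to $k+1$ exactly when $\lambda^k<M$. So it suffices to check the least $k$ with $\lambda^k\ge M$. In (A) this is $k=10$, and $\lambda^{10}<4.68<b_{10}$. In (B) it is $k=9$, and $\lambda^9<9.9<b_9$.

\medskip\noindent\emph{Step 3: all other rooted trees.}
Let $R$ be a rooted tree that is not a rooted path, and assume \eqref{goal} for all smaller rooted trees. Descend from the root to the first vertex with at least two children. Let $R'$ consist of this vertex and its descendants, and put $m=|R'|-1$. Applying \eqref{step} on the way back to the root gives
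\[
H_R\ge f^{\circ(|R|-m)}(\Pi_{R'}),
\]
where $f^{\circ j}$ is the $j$th iterate of $f$. By induction, $\Pi_{R'}\ge\lambda^m$. By Step 2, \eqref{goal} therefore holds for $R$ if $\Pi_{R'}\ge M$ or if $\Pi_{R'}\ge b_m$. We assume $\Pi_{R'}<M$ and show that $\Pi_{R'}\ge b_m$.

In (A) we have $M<2.68\sqrt3$. By Step 1 and \eqref{three}, $R'$ has exactly two branches, both rooted paths of order at most $3$. Hence $m\le6$ and $\Pi_{R'}\ge3>b_6\ge b_m$.

In (B), $\lambda^m<M$ gives $m\le8$. A branch of $R'$ of order $k$ has $H$-value at least $h_k$, as listed below. For $k\le4$ this follows from Step 1 and \eqref{three}, and for $5\le k\le7$ from the induction hypothesis.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|cccccccc}
k&1&2&3&4&5&6&7&8\\\hline
h_k=&1.83&2.04&2.28&3&3.57&4.6&5.9&\\
\min_{i+j=k}h_ih_j\ge&&3.34&3.73&4.16&4.65&5.19&6.84&8.13\\
b_k\le&&3.09&3.36&3.75&4.30&5.09&6.19&7.75
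\end{array}
\]
The table shows that $h_ih_j\ge h_{i+j}$ for $i+j\le7$. We may therefore merge factors until two remain, which gives $\Pi_{R'}\ge\min_{i+j=m}h_ih_j\ge b_m$.

This proves \eqref{goal} and completes the proof of Theorem~\ref{thm:region}.\qed

\section{Proof of Theorem \ref{thm:limit}}

We produce roots by attaching many copies of two different branches to one vertex. This extends the construction used in \cite{BM} for real roots. The following lemma is of Beraha--Kahane--Weiss type \cite{BKW}, and the compactness argument in its proof follows Sokal \cite{Sokal}.

\begin{lemma}\label{lem:zeros}
Let $F_1,F_2$ be nonconstant polynomials with $0<|F_1|<1<|F_2|$ on an open disk $D$. There are positive integers $\alpha,\beta$ such that $Q=F_1^\alpha F_2^\beta$ has the following property. For any polynomials $A,B,C$ with $A\ne0$ and $(B,C)\ne(0,0)$, the polynomial $AQ^m+mB+C$ has a zero in $D$ for all sufficiently large $m$.
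\end{lemma}

\begin{proof}
The function $-\log|F_1|/\log|F_2|$ is positive and continuous on $D$. Suppose it were a constant $\kappa>0$. Then $\log|F_1|+\kappa\log|F_2|$, which is harmonic off a finite set, would vanish on $D$ and hence everywhere off that set. This is impossible, since it tends to infinity with $|z|$. So the function is nonconstant and takes a rational value $\beta/\alpha$ at some point of $D$. At that point $|Q|=1$. By the open mapping theorem, both $\{|Q|<1\}$ and $\{|Q|>1\}$ meet $D$.

Suppose that $AQ^m+mB+C$ has no zero in $D$ for infinitely many $m$. For these $m$, the functions $u_m=\frac1m\log|AQ^m+mB+C|$ are harmonic on $D$ and uniformly bounded above. Apart from finitely many points, $u_m\to0$ where $|Q|<1$, and $u_m\to\log|Q|$ where $|Q|>1$. By Harnack's theorem, a subsequence converges to a harmonic function on $D$. This function vanishes on a nonempty open set but not identically, a contradiction.
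\end{proof}

\noindent\emph{Part (a).}
An open set meeting $\overline U$ contains an open disk $D$, disjoint from the real axis, on which $0<|G_R|<1$ for some fixed rooted tree $R$. Take $z_0\in D$. Multiplication by $1+z_0$ rotates through a fixed angle of absolute value strictly between $0$ and $\pi$. So $\re\bigl(z_0(1+z_0)^k\bigr)\ge0$ for some $k\ge0$. Let $R'$ be the star $K_{1,k}$ rooted at its centre. Then
\[
|G_{R'}(z_0)|=|1+z_0(1+z_0)^k|>1 .
\]
Shrink $D$ so that $|G_{R'}|>1$ on $D$, and take $Q=G_R^\alpha G_{R'}^\beta$ from Lemma~\ref{lem:zeros}.

Put $d=\alpha|R|+\beta|R'|$ and write $n-1=md+\ell$ with $0\le\ell<d$. Let $T$ be the tree whose branches are $m\alpha$ copies of $R$, $m\beta$ copies of $R'$, and $\ell$ single vertices. It has order $n$, and by \eqref{rec},
\[
\Phi_T=z(1+z)^\ell Q^m+m(\alpha\Phi_R+\beta\Phi_{R'})+\ell z .
\]
Apply Lemma~\ref{lem:zeros} to each of the finitely many values of $\ell$. It shows that $\Phi_T$ has a zero in $D$ for all sufficiently large $n$.

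\medskip\noindent\emph{Part (b).}
We use standard properties of the Green function \cite[Section 4.4]{Ransford}. It is positive and harmonic on $\Omega$, bounded on bounded sets, and equal to $\log|z|+O(1)$ near infinity. It tends to $0$ at all points of $\partial\Omega$ outside a polar set, and it increases with the domain. If $F$ is a polynomial of degree $k$ with $|F|\ge1$ on $\Omega$, then the extended maximum principle \cite[Section 3.6]{Ransford}, applied to $kg-\log|F|$, gives
\begin{equation}\label{green}
|F|\ge e^{kg}\quad\text{on }\Omega .
\end{equation}
By the definition of $U$, this applies to every $G_R$. It also applies to $F(z)=z$. Indeed, every root of unity other than $1$ is a zero of some $1+z+\dots+z^k$, so $\overline U$ contains the unit circle and $\Omega\subseteq\{|z|>1\}$.

Let $z\in Z_n$ and $N=n-1\ge5$. We may assume $z\in\Omega$. Put $\gamma=g(z)>0$. By \eqref{green}, $\rho\ge e^\gamma$ and $H_R\ge e^{\gamma|R|}$ for all $R$. Lemma~\ref{lem:growth} gives
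\[
\gamma\le\rho-1\le2e^{-(N-1)\gamma/2}+(N-2)e^{-N\gamma}.
\]
If $\gamma\ge2\log N/(N-1)$, then the right side is less than $3/N$, while $\gamma>3/N$ because $2\log N>3$. This contradiction proves the upper bound.

For the lower bound, $K\subseteq\{|z|\le2\}$ gives $g(z)\ge\log(|z|/2)$ for $|z|>2$. For even $n$ we have $-1-r_n\in Z_n$, and
\[
g(-1-r_n)\ge\log\frac{1+r_n}2\ge\frac12\log r_n=\frac{\log(n-1)}{2(n-1)} .
\]

\medskip\noindent\emph{Part (c).}
Outside any neighbourhood of $K$, the function $g$ is bounded below by a positive constant. So (b) gives the first assertion. Let $X$ be a compact set with connected complement and the same property. By (a), $\overline U\subseteq X$. Thus $\C\setminus X$ is connected, unbounded and disjoint from $\overline U$, so it lies in $\Omega$. Hence $K\subseteq X$.\qed

\section{Proof of Theorem \ref{thm:false}}

Take a rooted path of order $j$, and attach branches $R_1,\dots,R_d$ to its last vertex. By \eqref{rec}, the resulting rooted tree $R$ satisfies
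\begin{equation}\label{stem}
G_R=1+z+\dots+z^{j-1}+z^j\prod_iG_{R_i}.
\end{equation}

\medskip\noindent\emph{Part (a).}
The one-vertex tree has $G_R=1+z$, so $U$ contains the disk $|1+z|<1$. This disk contains $|z+\frac12|<\frac12$, so by Theorem~\ref{thm:limit}(a) the inner bound in \eqref{conj} fails for all large $n$.

For the unit disk, it remains to show that $U$ meets every open disk $D$ whose closure lies in $\{|z|<1<|1+z|\}$. Apply Lemma~\ref{lem:zeros} with $F_1=z$ and $F_2=1+z$. For all large $m$ it gives a zero $z_m\in D$ of $(1-z)Q^m+1$, where $Q=z^\alpha(1+z)^\beta$. In \eqref{stem}, take $j=\alpha m$ and let the branches be $\beta m$ single vertices. Then
\[
G_R(z_m)=\frac{1-z_m^{\alpha m}}{1-z_m}+Q(z_m)^m=-\frac{z_m^{\alpha m}}{1-z_m}\longrightarrow0 .
\]
So $z_m\in U$ for large $m$. The density statement now follows from Theorem~\ref{thm:limit}(a).

\medskip\noindent\emph{Part (b).}
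In \eqref{stem}, take $j=10$ and let the branches be two rooted paths of order $m-1$. The resulting tree $Y_m$ has
\[
G_{Y_m}(z)=1+z+\dots+z^9+z^{10}\left(\frac{z^m-1}{z-1}\right)^2 .
\]
Put
\[
z_m=\exp\left(\frac{2\pi i}m+\frac{2\pi\sqrt{10}}{m^2}\right).
\]
As $m\to\infty$, we have $z_m-1\sim2\pi i/m$ and $z_m^m-1\sim2\pi\sqrt{10}/m$. Therefore
\[
G_{Y_m}(z_m)\longrightarrow10+\bigl(-i\sqrt{10}\bigr)^2=0,
\]
and $z_m\in U$ for large $m$. On the other hand,
\[
\re z_m=e^{2\pi\sqrt{10}/m^2}\cos\frac{2\pi}m=1+\frac{2\pi(\sqrt{10}-\pi)}{m^2}+O(m^{-4}).
\]
This exceeds $1$ for large $m$, because $\sqrt{10}>\pi$.

Fix one such point of $U$, and choose $\eta>0$ so that its real part exceeds $1+\eta$. By Theorem~\ref{thm:limit}(a), for every large $n$ there is $z\in Z_n$ with $\re z>1+\eta$. Since $r_n\to1$, for large $n$ this root satisfies
\[
\left|z+\tfrac12\right|>\tfrac32+\eta>\tfrac12+r_n .
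\]

\medskip\noindent\emph{Part (c).}
Consider the open set
\[
W=\left\{z:\ \rho>\tfrac75,\ \ \min\{p_1^2,\,p_2^2,\,p_3^2,\,p_4\}>\tfrac52\right\}.
\]
On $W$ we have $H_R\ge\frac52$ unless $R$ is a rooted path of order at most $3$. This holds by definition for the rooted path of order $4$. For the remaining trees, induction gives $\Pi_R\ge\frac52$, as in Case 2, and so $H_R\ge\frac75\cdot\frac52-1=\frac52$. Hence $W$ is disjoint from $U$, and therefore from $\overline U$.

For $z=it$ with $t\ge\sqrt2$, \eqref{paths} gives $p_1^2,p_2^2,p_3^2\ge3$, and taking real parts gives $p_4\ge t^4-t^2+1\ge3$. So this ray lies in $W$. Being connected and unbounded, it lies in $\Omega$. Thus $i\sqrt2\notin K$.

By Theorem~\ref{thm:limit}(c), some disk centred at $i\sqrt2$ contains only finitely many subtree roots. Since $|i\sqrt2+\frac12|=\frac32$, this disk contains a nonempty open subset of the annulus $\frac12\le|z+\frac12|\le\frac32$. So the closure of the set of subtree roots does not contain the annulus.\qed

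\begin{thebibliography}{9}

\bibitem{BKW}
S.~Beraha, J.~Kahane and N.~J.~Weiss, Limits of zeroes of recursively defined polynomials, \emph{Proc. Nat. Acad. Sci. USA} \textbf{72} (1975), 4209.

\bibitem{BM}
J.~I.~Brown and L.~Mol, On the roots of the subtree polynomial, \emph{European J. Combin.} \textbf{89} (2020), 103181; arXiv:1810.08655.

\bibitem{JMW}
X.~Jin, T.~Ma and Y.~Wang, Proof of a Brown--Mol conjecture on subtree roots, arXiv:2608.07898 (2026).

\bibitem{Ransford}
T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Sokal}
A.~D.~Sokal, Chromatic roots are dense in the whole complex plane, \emph{Combin. Probab. Comput.} \textbf{13} (2004), 221--261.

\end{thebibliography}

\end{document}
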